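# Exact Convergence Rates and Transient Lengths in the Computation of Covariant Lyapunov Vectors

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the transients of the algorithm of Ginelli and collaborators (G&C) for computing covariant Lyapunov vectors (CLVs). For an arbitrary, possibly degenerate Lyapunov spectrum, we find the exact exponential order of the error as a function of the two transient lengths, with matching upper and lower bounds. A recently proposed stopping test compares two independent runs. We prove that it measures the correct rates, but that it underestimates the error by a heavy-tailed random factor, whose limit law we compute in the main cases of interest. We then give a rule which uses one run, fixes both transients before the backward evolution starts, obeys a deterministic finite-time error bound, and has asymptotically minimal length. Finally, we show that the two-dimensional centre subspace of a chaotic Hamiltonian system has exactly three possible types of dynamics. The linear shear reported for the Hénon-Heiles system is one of them, and all three occur in analytic systems with ergodic Liouville measure.

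## 1 Introduction

*Lyapunov exponents* (LEs) measure how quickly perturbations of an orbit grow, and *covariant Lyapunov vectors* (CLVs) span the subspaces in which these rates are attained. Both are provided by the multiplicative ergodic theorem [1, 2]. The G&C algorithm [3, 4] computes CLVs by a forward evolution followed by a backward one. Each evolution begins with a transient whose length the user must choose.

Ershov and Potapov [5] and Ginelli et al. [4] related the speed of convergence to the gaps between LEs. The strongest theorem we know of is due to Noethen [6, 7]. For transients of lengths $t_f$ and $t_b$, it bounds the error of the $i$-th subspace from above, up to a subexponential factor, by

$$\exp\big[-\min(\lambda_{i-1}-\lambda_i,\ \lambda_i-\lambda_{i+1})\,\min(t_f,t_b)\big].\tag{1.1}$$

Such a bound does not say when to stop a given computation. Du Plessis [8] therefore proposed waiting until two independently initialised runs agree, and this test was developed further with Hillebrand and Skokos [9]. It doubles the cost of the transients. Its reliability is supported by numerical evidence and by a formal calculation for one pair of vectors, adapted from [10]. The thesis [8] also conjectures the backward convergence rate for degenerate LEs, and observes a linear shear in the centre subspace of the Hénon-Heiles system.

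In this paper, we replace (1.1) by an exact law, which also proves that conjecture (Theorem 1). We give a single-run stopping rule with a finite-time bound (Theorem 2), and we determine how the two-run test fails (Theorem 3). We then classify the dynamics of the centre subspace (Theorems 4 and 5). All results concern exact arithmetic, and no computations are reported.

The paper is organised as follows. Section 2 collects the background. Section 3 treats the transients and Sect. 4 the centre subspace. Section 5 contains our conclusions, and the longer calculations are in the Appendix.

## 2 Theory

We fix the linear algebra in Sect. 2.1, the dynamical setting in Sect. 2.2 and the algorithm in Sect. 2.3.

### 2.1 Mathematical preliminaries

Let $\Pi_U$ be the orthogonal projection onto a subspace $U\subset\mathbb R^N$. The *distance* between subspaces of equal dimension is

$$\Delta(U,V)=\|\Pi_U-\Pi_V\|=\max_{u\in U,\ \|u\|=1}\operatorname{dist}(u,V).$$

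The distance between two vectors is that between their spans. We write $\angle(U,S)$ for the smallest principal angle. If $U$ and $S$ are non-trivial complements, then $P_{U,S}$ denotes the projection onto $U$ along $S$, and

$$\|P_{U,S}\|=\|I-P_{U,S}\|=1/\sin\angle(U,S).$$

The graphs of linear maps $Z,Z':V\to V^\perp$ satisfy $\|Z\|=\cot\angle(\operatorname{gr}Z,V^\perp)$ and

$$\frac{\|Z-Z'\|}{(1+\|Z\|)(1+\|Z'\|)}\le\Delta(\operatorname{gr}Z,\operatorname{gr}Z')\le\|Z-Z'\|.\tag{2.1}$$

For the lower bound, apply to $\operatorname{gr}Z$ the map $(y,z)\mapsto z-Z'y$, which annihilates $\operatorname{gr}Z'$.

We also need a standard property of random subspaces.

**Lemma 1.** *Let $\Gamma\oplus S=\mathbb R^N$, and let $G$ be a uniformly distributed subspace with $\dim G=\dim\Gamma$. Almost surely $G=(I+X)\Gamma$ for a linear map $X:\Gamma\to S$. For $a\in\Gamma$ and $b\in\mathbb R^N$,*

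$$b\cdot Xa=\|\Pi_Sb\|\operatorname{dist}(a,S)\,(\xi-c),$$

*where $\xi$ is a standard Cauchy variable and $c$ is a constant with $|c|\le\cot\angle(\Gamma,S)$.*

*Proof.* Write $G$ and $\Gamma$ as the graphs of $\Xi,\Upsilon:S^\perp\to S$. Then $X=(\Xi-\Upsilon)\Pi_{S^\perp}$ on $\Gamma$, and $\|\Upsilon\|=\cot\angle(\Gamma,S)$. It remains to show that $\Xi_{11}$ is standard Cauchy in any orthonormal bases.

We have $\Xi=N_2N_1^{-1}$ for independent Gaussian matrices $N_1,N_2$. Given $N_1$, the entry $\Xi_{11}$ is centred normal with standard deviation $\|N_1^{-1}e_1\|$. The reciprocal of this norm is the distance from the first row of $N_1$ to the span of the other rows, which is the modulus of a standard normal variable. ∎

### 2.2 Lyapunov vectors and exponents

Consider a smooth invertible system with a compactly supported ergodic probability measure $\mu$. Let $M(t',t)$ propagate deviation vectors from time $t'$ to time $t$. Denote the distinct LEs by $\lambda_1>\dots>\lambda_m$, where $m\ge2$, and put

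$$\gamma_i=\lambda_i-\lambda_{i+1},\qquad\gamma_0=\gamma_m=\infty,\qquad\gamma=\min_i\gamma_i.$$

The *splitting subspaces* $\Omega_i$ have associated projections $P_i$. The *filtration subspaces* are $\Gamma_i^-=\Omega_1\oplus\dots\oplus\Omega_i$ and $\Gamma_i^+=\Omega_i\oplus\dots\oplus\Omega_m$.

We write $x\lesssim_ny$ if for every $\delta>0$ there is a constant $K$ with $x\le Ke^{\delta n}y$. The constant may depend on $\delta$, the orbit and the initial matrices, but not on any time. We write $x\asymp_ny$ if both inequalities hold, and $e^{o(n)}$ stands for a quantity which is $\asymp_n1$.

For almost every orbit, the multiplicative ergodic theorem gives [2, Chapts. 3–4]

$$\|P_i(t)\|\lesssim_{|t|}1,\qquad\|M(t',t)w\|\asymp_{|t'|+|t|}e^{\lambda_i(t-t')}\|w\|\quad\text{uniformly in }w\in\Omega_i(t').\tag{2.2}$$

Theorems 1 and 2 use no other property of the orbit.

### 2.3 Computation of CLVs

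We take the orthonormalisation interval as the unit of time, so times are integers until Sect. 4. The forward evolution starts from an orthogonal $N\times N$ matrix $Q(T_0)=\mathsf Q$. Repeated QR decomposition gives

$$M(t',t)Q(t')=Q(t)R(t',t),$$

where $R(t',t)$ is the product of the one-step triangular factors.

Group the columns into blocks of sizes $\dim\Omega_i$. The $i$-th block of $Q(t)$ spans a subspace $V_i(t)$, and $G_i=V_1\oplus\dots\oplus V_i$ estimates $\Gamma_i^-$. The backward evolution starts at $T_3$ from a non-singular upper triangular matrix $\mathsf C$. The $i$-th block of $Q(t)R(t,T_3)^{-1}\mathsf C$ spans the estimate $C_i(t)$ of $\Omega_i(t)$. Results are kept on a window $[T_1,T_2]$. The centre correction of [8, 9] does not alter these subspaces in exact arithmetic.

Let $R_{ii}$ be the $i$-th diagonal block of $R$. For $i<m$, we split $R$ after its $i$-th block and define the *indicator*

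$$\eta_i(t',t)=\|A_i^{-1}\|\,\|D_i\|,\qquad R(t',t)=\begin{pmatrix}A_i&B_i\\0&D_i\end{pmatrix}.\tag{2.3}$$

This is the domination ratio of hyperbolic dynamics, evaluated on the computed subspaces.

By *random initialisation* we mean that $\mathsf Q$ is Haar distributed and that the upper triangular entries of $\mathsf C$ are independent standard normal variables. As in [8], $G_i'$ comes from an independent $\mathsf Q'$, while $C_i'$ comes from an independent $\mathsf C'$ and the same forward run as $C_i$.

## 3 Convergence properties of the G&C algorithm

We first state the exact error law, which is proved in Sects. 3.1 and 3.2. The stopping rule follows in Sect. 3.3, and it is compared with the two-run test in Sect. 3.4.

**Theorem 1.** *For almost every orbit and almost every random initialisation, the following hold uniformly over $T_0\le0\le t\le T_3$, provided $T_3$ is large enough. All subspaces are taken at time $t$, and $t_f=t-T_0$, $t_b=T_3-t$.*

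*(a) For $i<m$, each of $\Delta(G_i,\Gamma_i^-)$, $\Delta(G_i,G_i')$ and $\eta_i(T_0,t)$ equals $e^{-\gamma_it_f+o(t_f)}$.*

*(b) For $i>1$, each of $\Delta(C_i,G_i\cap\Gamma_i^+)$, $\Delta(C_i,C_i')$ and $\eta_{i-1}(t,T_3)$ equals $e^{-\gamma_{i-1}t_b+o(T_3)}$.*

*(c) For every $i$, omitting any term with an infinite gap,*

$$\Delta(C_i,\Omega_i)=e^{-\gamma_it_f+o(t_f)}+e^{-\gamma_{i-1}t_b+o(T_3)}.\tag{3.1}$$

The choice $T_0=0$ describes a whole run. The choice $t=0$ is the setting of (1.1), and there $o(T_3)=o(t_b)$, with no relation required between $t_f$ and $t_b$.

Each transient thus responds to only one gap. Computing $\Omega_i$ to accuracy $\epsilon$ takes a total length of $(\gamma_{i-1}^{-1}+\gamma_i^{-1}+o(1))\ln(1/\epsilon)$, which is both necessary and sufficient. The bound (1.1) gives only the sufficient length $2\ln(1/\epsilon)/\min(\gamma_{i-1},\gamma_i)$.

We represent subspaces as graphs, as in the classical theory of subspace iteration [11]. The need to control a moving starting point was identified by Noethen [6, 7].

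### 3.1 Forward transient

Fix $i<m$, and abbreviate $\Gamma=\Gamma_i^-$ and $S=\Gamma_{i+1}^+$. By covariance,

$$G_i(t)=(I+X_t)\Gamma(t),\qquad X_t=M(T_0,t)\,X_{T_0}\,M(t,T_0):\Gamma(t)\to S(t).$$

Let $Y_t$ be either $0$ or the corresponding map $X_t'$ for $G_i'$.

**The initial graph.** The numbers $(1+|T_0|)^{-2}$ are summable over $T_0\le0$. By Lemma 1 and the Borel–Cantelli lemma, the entries of $X_{T_0}$ in orthonormal bases are eventually at most $(1+|T_0|)^2+\cot\angle(\Gamma,S)$ in modulus. Hence $\|X_{T_0}\|\lesssim_{|T_0|}1$.

Now take unit vectors $a\in\Omega_i(T_0)$ and $e\in\Omega_{i+1}(T_0)$, and put $b=P_{i+1}^{\mathsf T}e$. Since $b\cdot e=1$, we have $\|\Pi_Sb\|\ge1$. Also $\operatorname{dist}(a,S)\ge1/\|P_i\|$. Given $Y_{T_0}$, the variable $b\cdot(X_{T_0}-Y_{T_0})a$ is therefore Cauchy with scale at least $1/\|P_i\|$. It is almost surely non-zero for every $T_0$, and the Borel–Cantelli lemma gives

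$$\|P_{i+1}(X_{T_0}-Y_{T_0})a\|\gtrsim_{|T_0|}1.$$

**Propagation.** By (2.2), the norm of the block from $\Omega_j$ to $\Omega_l$, where $j\le i<l$, is multiplied by $e^{(\lambda_l-\lambda_j)t_f+o(t_f)}$. The largest exponent belongs to $(j,l)=(i,i+1)$, and we have just bounded this block from below. Thus

$$\|X_t\|+\|Y_t\|\ \lesssim_{t_f}\ e^{-\gamma_it_f}\ \lesssim_{t_f}\ \|(X_t-Y_t)|_{\Omega_i}\|.\tag{3.2}$$

In particular, $\|X_t\|\le Ke^{-\gamma t/2}$ for $t\ge0$, uniformly in $T_0$. Since $P_{G_i,S}=(I+X_t)P_{\Gamma,S}$,

$$\|P_{G_i,S}(t)\|\lesssim_{|t|}1\qquad\text{for }t=T_0\text{ and for all }t\ge0.\tag{3.3}$$

For $u\in\Gamma$ we have $(I-P_{G_i,S})(u+Y_tu)=(Y_t-X_t)u$, so

$$\frac{\|(X_t-Y_t)u\|}{\|P_{G_i,S}\|}\le\operatorname{dist}(u+Y_tu,G_i)\le\|(X_t-Y_t)u\|.$$

As $\|u+Y_tu\|\asymp_{t_f}\|u\|$, this and (3.2) prove the two distance statements in (a). Taking $Y_t=0$ and $u\in\Omega_i$, and using $C_i\subset G_i$, we also get

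$$\Delta(C_i,\Omega_i)\gtrsim_{t_f}e^{-\gamma_it_f}\qquad\text{for every }\mathsf C.\tag{3.4}$$

**The blocks of $R$.** The isomorphism $I+X:\Gamma\to G_i$ intertwines $M|_\Gamma$ with $A_i$, and its inverse is $P_{\Gamma,S}$. The isomorphism $\Pi_{G_i^\perp}:S\to G_i^\perp$ intertwines $M|_S$ with $D_i$, and its inverse is $I-P_{G_i,S}$.

The first map sends $\Omega_i$ onto $\tilde\Omega_i=G_i\cap\Gamma_i^+$. The second, taken at index $i-1$, sends $\tilde\Omega_i$ onto $V_i$. Their composition intertwines $M|_{\Omega_i}$ with $R_{ii}$. (For $i=m$ the first map is the identity, and for $i=1$ the second is.)

All these maps and their inverses are controlled by (2.2) and (3.3). For $t'\le t$ in $\{T_0\}\cup[0,\infty)$, the blocks of $R(t',t)$ therefore satisfy

$$\|A_i^{-1}\|\asymp e^{-\lambda_i(t-t')},\qquad\|D_i\|\asymp e^{\lambda_{i+1}(t-t')},\qquad\|R_{ii}^{\pm1}\|\asymp e^{\pm\lambda_i(t-t')},\tag{3.5}$$

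with subscript $|t'|+|t|$. This proves the statements about $\eta$ in (a) and (b).

### 3.2 Backward transient

Fix $i>1$. The subspaces $C_i$, $C_i'$ and $\tilde\Omega_i$ are complements of $G_{i-1}$ in $G_i$. They are thus the graphs of maps $Z_t,Z_t',Z_t^*:V_i\to G_{i-1}$, where

$$Z_t^*=-P_{G_{i-1},\Gamma_i^+}\big|_{V_i}.$$

In the basis $Q(T_3)$, the matrices $Z_{T_3}$ and $Z_{T_3}'$ depend only on $\mathsf C$ and $\mathsf C'$.

On $G_i$, the propagator from $t$ to $T_3$ is block triangular, with diagonal blocks $A_{i-1}$ and $R_{ii}$ and some off-diagonal block $B$. Every covariant graph obeys $Z_t=A_{i-1}^{-1}(Z_{T_3}R_{ii}-B)$. Writing $\hat Z$ for either $Z'$ or $Z^*$, we obtain

$$Z_t-\hat Z_t=A_{i-1}^{-1}\,(Z_{T_3}-\hat Z_{T_3})\,R_{ii}.\tag{3.6}$$

By (3.3) and (3.5), the norm of this difference is $\lesssim_{T_3}e^{-\gamma_{i-1}t_b}$. All three maps therefore have norms $\lesssim_{T_3}1$.

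**The lower bound.** Let $\zeta$ and $\hat\zeta$ be the $V_{i-1}$-components of $Z_{T_3}$ and $\hat Z_{T_3}$. The $V_{i-1}$-component of (3.6) is $R_{i-1,i-1}^{-1}(\zeta-\hat\zeta)R_{ii}$. By (3.5), it suffices to prove

$$\|\zeta-\hat\zeta\|\gtrsim_{T_3}1.\tag{3.7}$$

Here $\zeta=\mathsf C_{i-1,i}\mathsf C_{ii}^{-1}$. So $\zeta-\zeta'$ is a fixed matrix which is almost surely non-zero, and (3.7) holds in that case.

The matrix $\zeta^*$ needs more care, because the bases within degenerate blocks need not converge as $T_0\to-\infty$. We therefore compare norms, which do not depend on these bases. We have

$$\|\zeta^*\|=\big\|\Pi_{V_{i-1}}P_{G_{i-1},\Gamma_i^+}\Pi_{V_i}\big\|,\qquad\Pi_{V_j}=\Pi_{G_j}-\Pi_{G_{j-1}}.$$

Let $z(T_3)$ be the same expression with each $G_j$ replaced by $\Gamma_j^-$. It depends only on the orbit and $T_3$. By Sect. 3.1,

$$\big|\,\|\zeta^*\|-z(T_3)\,\big|\le Ke^{-\gamma T_3/3}$$

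uniformly in $T_0$.

The real numbers lying within $n^{-2}$ of $z(n)$ for infinitely many $n$ form a Lebesgue null set. The variable $\|\zeta\|$ has a density, as one sees by conditioning on $\mathsf C_{ii}$ and on the direction of $\mathsf C_{i-1,i}$. Hence, almost surely, $\|\zeta-\zeta^*\|\ge\tfrac12T_3^{-2}$ for all large $T_3$ and all $T_0$. This proves (3.7), and (b) follows from (2.1).

**The total error.** Since $\tilde\Omega_i=(I+X_t)\Omega_i$, we have

$$\Delta(C_i,\Omega_i)\le\|X_t\|+\|Z_t-Z_t^*\|,$$

which gives the upper bound in (3.1). The projection $P=P_{G_{i-1},\Gamma_i^+}$ annihilates $\Omega_i$ and sends $y+Z_ty$ to $(Z_t-Z_t^*)y$. Hence

$$\Delta(C_i,\Omega_i)\ge\frac{\|Z_t-Z_t^*\|}{\|P\|(1+\|Z_t\|)}\gtrsim_{T_3}e^{-\gamma_{i-1}t_b}.$$

Averaging this with (3.4) gives the lower bound, and Theorem 1 is proved. ∎

The conjecture in [8] is that a generic subspace of $\Gamma_i^-$ of dimension $\dim\Omega_i$ converges to $\Omega_i$ at the rate $\gamma_{i-1}$ as $t\to-\infty$. The reduction suggested there is to reverse time and restrict the tangent dynamics to $\Gamma_i^-$. This preserves (2.2), and the top gap of the restricted system is $\gamma_{i-1}$. Part (a) then shows that the conjectured rate is exact.

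### 3.3 Transient lengths from a single run

The indicator also controls the error at finite times. Put $S_{i,t}=M(t,T_0)\,G_i(t)^\perp$, and define

$$\alpha_i(t)=\angle\big(\Gamma_i^-(T_0),S_{i,t}\big),\qquad\beta_i(t)=\angle\big(G_i(t),\Gamma_{i+1}^+(t)\big),\qquad\theta_i=\angle\big(\Gamma_i^-(0),\Gamma_{i+1}^+(0)\big).$$

**Theorem 2.** *For all initial matrices and all $T_0\le t\le T_3$, whenever the angles involved are non-zero,*

$$\Delta\big(G_i(t),\Gamma_i^-(t)\big)\le\frac{\eta_i(T_0,t)}{\sin\alpha_i(t)},\tag{3.8}$$

$$\Delta\big(C_i(t),\Omega_i(t)\big)\le\frac{\eta_i(T_0,t)}{\sin\alpha_i(t)\sin\beta_i(t)}+\eta_{i-1}(t,T_3)\big(\|Z_{T_3}\|+\cot\beta_{i-1}(T_3)\big).\tag{3.9}$$

*Terms with index $0$ or $m$ are omitted, and $Z_{T_3}=0$ if $\mathsf C=I$. Moreover, for $T_0=0$ and almost every $\mathsf Q$, we have $\alpha_i(t)\to\theta_i$ as $t\to\infty$.*

*Proof.* Write $G=G_i(T_0)$ and $M=M(T_0,t)$. Let $U$ be any complement of $S_{i,t}$. For $g\in G$, put $u=P_{U,S_{i,t}}g$. Since $G$ is also a complement of $S_{i,t}$, these vectors $u$ fill $U$.

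The vector $M(u-g)$ is orthogonal to $G_i(t)$, so the component of $Mu$ in $G_i(t)$ is $A_ig$. Its component in $G_i(t)^\perp$ is $D_i\Pi_{G^\perp}u$. We obtain the exact formula

$$MU=\operatorname{gr}\big(D_iWA_i^{-1}\big),\qquad W=\Pi_{G^\perp}P_{U,S_{i,t}}\big|_G.\tag{3.10}$$

Taking $U=\Gamma_i^-(T_0)$ proves (3.8).

Next let $P=P_{G_i,\Gamma_{i+1}^+}$ at time $t$. For $w\in\Omega_i$ we have $Pw\in\tilde\Omega_i$ and $\|w-Pw\|\le\operatorname{dist}(w,G_i)/\sin\beta_i(t)$. So the first term of (3.9) bounds $\Delta(\tilde\Omega_i,\Omega_i)$. The second term bounds $\Delta(C_i,\tilde\Omega_i)$ by (3.6), because $\|R_{ii}\|\le\|D_{i-1}\|$ and $\|Z_{T_3}^*\|\le\cot\beta_{i-1}(T_3)$.

Finally, regard $S_{i,t}$ and $\Gamma_{i+1}^+(0)$ as graphs over $G_i(0)^\perp$. The calculation leading to (3.6) gives

$$\Delta\big(S_{i,t},\Gamma_{i+1}^+(0)\big)\le\eta_i(0,t)\cot\beta_i(t).$$

This tends to zero by (3.3) and (3.5). ∎

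Every map $W:G\to G^\perp$ arises in (3.10) from some $U$, and the map $W\mapsto D_iWA_i^{-1}$ has norm exactly $\eta_i$. The indicator is thus the exact sensitivity of the result to the unknown initial subspace. Some unknown factor in (3.8) is unavoidable, since $\Gamma_i^-(T_0)$ is determined by the propagators before $T_0$, which the run never sees.

The same indicator appears in both terms of (3.9), and it needs only forward data. This suggests the following rule.

**Algorithm 3.1:** The G&C algorithm with both transients fixed by one run.

| | |
|---|---|
| *Inputs:* | Initial state, random orthogonal matrix $\mathsf Q$, block sizes, tolerance $\epsilon$ and window length $L$. Set $T_0=0$. |
| *Step 1:* | Evolve forwards, accumulating $R(0,t)$. Let $T_1$ be the first $t$ with $\max_i\eta_i(0,t)\le\epsilon$. |
| *Step 2:* | Continue to $T_2=T_1+L$, storing the QR factors. |
| *Step 3:* | Continue, storing the triangular factors and accumulating $R(T_2,t)$. Let $T_3$ be the first $t$ with $\max_i\eta_i(T_2,t)\le\epsilon$. |
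| *Step 4:* | Evolve $\mathsf C=I$ backwards from $T_3$ to $T_1$. |
| *Output:* | The subspaces $C_i(t)$ for $T_1\le t\le T_2$. |

The variational equations are integrated only once. Frobenius norms may be used in (2.3), which changes $\eta_i$ by a factor of at most $N$. All the indicators then follow from the row norms of $R$ and the column norms of $R^{-1}$.

**Corollary.** *Fix $L$ and put $n_\epsilon=\gamma^{-1}\ln(1/\epsilon)$. Almost surely, as $\epsilon\to0$, Algorithm 3.1 gives $T_1\sim n_\epsilon$ and $T_3-T_2\sim n_\epsilon$, and its largest error on the window is $\epsilon^{1+o(1)}$. Conversely, suppose a randomly initialised run from $T_0=0$ has all errors at most $\epsilon$ on its window. Then $T_3\ge(2-o(1))n_\epsilon$, however its transients were chosen.*

*Proof.* The two lengths follow from (3.5). The error is at most $\epsilon^{1+o(1)}$ by Theorem 2, (3.3) and (3.5). It is at least that by (3.4) at $T_1$.

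For the converse, choose $i$ with $\gamma_i=\gamma$. Applying (3.1) to $C_i(T_1)$ gives $T_1\ge(1-o(1))n_\epsilon$. Applying it to $C_{i+1}(T_2)$ gives $T_3-T_2\ge n_\epsilon-o(T_3)$. ∎

### 3.4 Reliability of the two-run test

Taking $U=G_i'(T_0)$ in (3.10) shows that the two-run test probes the map $W\mapsto D_iWA_i^{-1}$ with one random $W$. By Theorem 1 this gives the correct rate. It does not give a reliable magnitude.

**Theorem 3.** *Let $T_0=0$. Suppose that each of $\Omega_i$ and $\Omega_{i+1}$ is either one-dimensional or a Hamiltonian centre subspace of type I (see Theorem 4). For almost every orbit there is a constant $c$ with $|c|\le\cot\theta_i$ such that, almost surely,*

$$\lim_{t\to\infty}\frac{\Delta(G_i,\Gamma_i^-)}{\Delta(G_i,G_i')}=\rho=\frac{|\xi-c|}{|\xi-\xi'|},$$

*where $\xi$ and $\xi'$ are independent standard Cauchy variables. Furthermore,*

$$\Pr(\rho>\kappa)\sim\frac{2\,(1+c\arctan c)}{\pi^2\kappa}\qquad\text{as }\kappa\to\infty.\tag{3.11}$$

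We prove this in Appendix A.1. The stopping time of the two-run test tends to infinity as its threshold decreases, so $\rho$ is also the limiting ratio at the moment of stopping. It has infinite mean. In contrast, Theorem 2 gives

$$\limsup_{t\to\infty}\frac{\Delta(G_i,\Gamma_i^-)}{\eta_i(0,t)}\le\frac1{\sin\theta_i}$$

with probability one, for any spectrum.

### 3.5 Summary

The true error, the two-run distance and the indicator have the same exponential rates. On a given orbit, the two-run distance can understate the forward error by an arbitrarily large random factor. The indicator eventually understates it by at most a factor fixed by the starting point, and it also determines the backward transient in advance.

## 4 Dynamics of the centre subspace

We now consider a smooth autonomous Hamiltonian $H$ with vector field $f$ and continuous time $t$. We assume that the support of $\mu$ contains no equilibrium and that the zero LE has multiplicity two. Norms are Euclidean in canonical coordinates or, on a manifold, come from a metric compatible with the symplectic form. The possible behaviours are classified in Sect. 4.1 and realised in Sect. 4.2.

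### 4.1 Shear dynamics

The quantity $\mathrm dH(w(t))$ is constant along every deviation vector $w(t)$. It must vanish on the splitting subspaces with non-zero LE, whose vectors decay in one direction of time. Since $\mathrm dH\ne0$, the centre subspace contains a unique vector $v$ with $v\perp f$ and $\mathrm dH(v)=1$. Covariance gives

$$M(0,t)f(0)=f(t),\qquad M(0,t)v(0)=v(t)+s(t)f(t).\tag{4.1}$$

This extends the familiar Jordan block of a periodic orbit. The *shear* $s$ is continuous in $t$ and additive along orbits.

Put $r=\|v\|/\|f\|$, which is bounded away from zero. Up to scale, each centre vector not parallel to $f$ has the form $w=v+s_0f$. For two such vectors, plane geometry gives

$$\Delta(w,f)=\frac r{\sqrt{r^2+(s_0+s)^2}},\qquad\Delta(w,w')=\frac{|s_0-s_0'|\,r}{\sqrt{r^2+(s_0+s)^2}\,\sqrt{r^2+(s_0'+s)^2}}\tag{4.2}$$

at time $t$. The function $r$ need not be integrable, so Birkhoff's theorem does not settle the growth of $s$.

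**Theorem 4.** *Exactly one of the following holds for almost every orbit and all such $w\ne w'$, as $t\to\infty$.*

- ***Type I.*** *$r(t)/t\to0$ and $s(t)/t\to k$ for a constant $k\ne0$. In this case*
$$\Delta(w,f)\sim\frac{r(t)}{|k|t},\qquad\Delta(w,w')\sim\frac{|s_0-s_0'|\,r(t)}{k^2t^2}.$$
- ***Type II.*** *$r(t)/t\to0$ and $s(t)/t\to0$. In this case $\Delta(w,f)$ does not tend to zero.*
- ***Type III.*** *$\limsup\|w(t)\|/t=\infty$.*

*Proof.* Choose the time unit so that the time-one map $\Phi$ is ergodic [12], and write $\Sigma_ng=\sum_{j=0}^{n-1}g\circ\Phi^j$. We use Tanny's zero-one law [13]: for a finite measurable $u\ge0$, the quantity $\limsup u\circ\Phi^n/n$ is almost surely $0$ or almost surely $\infty$. We also use the following fact, which goes back to Kesten [14] and Tanny.

$(*)$ *If $\Sigma_ng\to+\infty$ and $\Sigma_ng=O(n)$ almost surely, then $\Sigma_ng/n$ tends to a positive constant.*

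To prove $(*)$, put $u=-\inf_{n\ge0}\Sigma_ng\in[0,\infty)$. Then $-u=\min(0,g-u\circ\Phi)$, so $p=g-u\circ\Phi+u\ge0$ and

$$\Sigma_ng=\Sigma_np+u\circ\Phi^n-u.$$

The two non-negative terms $\Sigma_np$ and $u\circ\Phi^n$ are $O(n)$. Hence $p$ is integrable, $u\circ\Phi^n=o(n)$, and $\Sigma_ng/n\to\int p\,\mathrm d\mu$. If this integral vanished, then $\Sigma_ng=u\circ\Phi^n-u$ would be bounded along a subsequence by Poincaré recurrence. This proves $(*)$.

The type III condition is invariant, and it does not depend on $s_0$ because $f$ is bounded. If it fails, then $r(n)=O(n)$, and $\limsup|s(n)|/n$ is a finite constant $K$. Tanny's law gives $r(n)=o(n)$. Applying $(*)$ to $g=s(1)+K+1$ shows that $s(n)/n$ tends to a constant $k$. For $t\in[n,n+1]$, both $r(t)$ and $|s(t)-s(n)|$ are $O(r(n))$ by (4.1), so these limits hold in continuous time.

If $k\ne0$, the asymptotic formulas follow from (4.2). Suppose instead that $k=0$ and that $\Delta(w,f)\to0$ on a set of positive measure. Then $|s(t)|\to\infty$ there, because $r$ is bounded below. By continuity and ergodicity, $s(t)$ tends to $+\infty$ almost surely or to $-\infty$ almost surely. Applying $(*)$ to $\pm s(1)$ gives $k\ne0$, a contradiction. ∎

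Type I is the precise form of the $t^{-1}$ and $t^{-2}$ laws in [8], now with their prefactors. In $\mathbb R^N$, differentiating $v\cdot f=0$ gives $\dot s=f\cdot(J+J^{\mathsf T})v/\|f\|^2$, where $J$ is the Jacobian of $f$. If $r$ is integrable, Birkhoff's theorem therefore excludes type III and gives

$$k=\int\frac{f\cdot(J+J^{\mathsf T})v}{\|f\|^2}\,\mathrm d\mu.$$

### 4.2 Systems of each type

**Theorem 5.** *Each of the three types occurs for a real-analytic Hamiltonian on a four-dimensional symplectic manifold. In each case $\mu$ is the Liouville measure of a compact regular energy surface, it is ergodic, and its LEs are $\lambda,0,0,-\lambda$ with $\lambda>0$.*

*Proof.* Take $H=\|p\|^\nu$, with $p\ne0$, on the cotangent bundle of a closed hyperbolic surface. At energy $E>0$ this is a geodesic flow of constant speed, which is Anosov and ergodic.

Multiplying $p$ by $\sigma$ multiplies the speed by $\sigma^{\nu-1}$. Differentiating at $\sigma=1$ shows that the bounded vector field $y=p\,\partial_p$ satisfies

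$$M(0,t)y(0)=y(t)+(\nu-1)\,t\,f(t),\qquad\mathrm dH(y)=\nu E.$$

So $y$ is a centre vector and $k=(\nu-1)/(\nu E)$. The choice $\nu=2$ gives type I, and $\nu=1$ gives type II. A system of type III is constructed in Appendix A.2. ∎

### 4.3 Summary

Chaos, ergodicity and analyticity together do not imply a linear shear. If centre vectors grow at most linearly, then a shear rate exists, and they align with the flow exactly when this rate is non-zero.

## 5 Summary and conclusions

We have found the exact exponential order of the error of the G&C algorithm for arbitrary Lyapunov spectra. This sharpens the bounds of [6, 7] in finite dimensions and proves the rates observed or conjectured in [8, 9]. The two-run test has a heavy-tailed failure which no choice of threshold removes. Algorithm 3.1 avoids it, needs no second integration, and is asymptotically as short as any choice of transients for the standard algorithm. We have also classified the centre dynamics of chaotic Hamiltonian systems.

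Several limitations remain. The indicator requires all $N$ deviation vectors and knowledge of the multiplicities. The finite-time bounds contain angles which a finite run can estimate but cannot certify, and rounding errors are not treated. Finally, we have not determined the type of the Hénon-Heiles system. The data in [8] suggest type I, but our type III example is produced by stickiness, which that system also exhibits.

## Appendix

### A.1 The limit law of the two-run test

We prove Theorem 3, using the notation of Sect. 3.1. Put

$$\mathcal A_t=M(t,0)|_{\Gamma(t)},\qquad\mathcal D_t=\Pi_{\Gamma(t)^\perp}M(0,t).$$

By (2.2), their norms are $e^{-\lambda_it+o(t)}$ and $e^{\lambda_{i+1}t+o(t)}$. We claim that there are fixed unit vectors $a\in\Gamma(0)$ and $b\in\Gamma(0)^\perp$ with

$$\|\mathcal A_t-aa^{\mathsf T}\mathcal A_t\|=o(\|\mathcal A_t\|),\qquad\|\mathcal D_t-\mathcal D_tbb^{\mathsf T}\|=o(\|\mathcal D_t\|).\tag{A.1}$$

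Up to exponentially smaller terms, $\mathcal A_t$ equals $M(t,0)P_i(t)$ and $\mathcal D_t$ equals $\mathcal D_tP_{i+1}(0)$. This proves each half of (A.1) when the relevant splitting subspace is one-dimensional.

Suppose that $\Omega_i$ is a centre subspace of type I. For a unit vector $y$, the vector $M(t,0)P_i(t)y$ is a multiple of $f(0)$ plus the bounded vector $\mathrm dH(y)\,v(0)$. On the other hand, (4.1) gives

$$\|\mathcal A_t\|\ge|s(t)|\,\|f(0)\|/\|v(t)\|\to\infty.$$

So the first half of (A.1) holds with $a=f(0)/\|f(0)\|$.

Suppose that $\Omega_{i+1}$ is such a subspace, and let $\mathbb J$ be the standard symplectic matrix. Since the symplectic form is conserved, it pairs $\Omega_j$ only with the subspace of exponent $-\lambda_j$. Hence $(\Gamma_i^-)^\perp=\mathbb J\,\Gamma_{m-i}^-$. Also $M^{\mathsf T}=\mathbb JM^{-1}\mathbb J^{-1}$. On $\Gamma(t)^\perp$, the map $\mathcal D_t^{\mathsf T}$ is therefore conjugate by the isometry $\mathbb J$ to the map $\mathcal A_t$ of index $m-i$. As $\Omega_{m-i}$ is the centre subspace, the previous case applies, and (A.1) is proved.

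As an orthogonal graph over $\Gamma(t)$, the subspace $G_i(t)$ is given by

$$\Pi_{\Gamma^\perp}X_t(I+\Pi_\Gamma X_t)^{-1}=\mathcal D_tX_0\mathcal A_t+O(\|X_t\|^2).$$

The remainder is $o(\|\mathcal D_t\|\|\mathcal A_t\|)$ by (3.2). The same holds for $G_i'(t)$. From (2.1) and (A.1),

$$\frac{\Delta(G_i,\Gamma)}{\|\mathcal D_t\|\|\mathcal A_t\|}\to|b\cdot X_0a|,\qquad\frac{\Delta(G_i,G_i')}{\|\mathcal D_t\|\|\mathcal A_t\|}\to|b\cdot(X_0-X_0')a|.$$

Since $b\perp\Gamma(0)$ and $b\ne0$, we have $\Pi_Sb\ne0$. Lemma 1 now gives the limit $\rho$.

Finally,

$$\kappa\Pr(\rho>\kappa\mid\xi)\to\frac{2|\xi-c|}{\pi(1+\xi^2)}.$$

The left side is bounded uniformly in $\xi$ and $\kappa\ge2$, because for large $|\xi|$ the event forces $|\xi'|\ge|\xi|/4$. Dominated convergence and the integral

$$\int_{\mathbb R}\frac{|x-c|}{(1+x^2)^2}\,\mathrm dx=1+c\arctan c$$

give (3.11). ∎

### A.2 An ergodic Hamiltonian system of type III

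We start from a torus map with a neutral fixed point. Maps of this kind are known models of intermittency [15, 16].

**The system.** Let $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$, and put

$$h(q)=\frac25\int_0^q(1-\cos y)^3\,\mathrm dy,\qquad g(q)=\tfrac12\cos q.$$

Then $h(q+2\pi)=h(q)+2\pi$. Define a diffeomorphism of $\mathbb T^2\times\mathbb R^2$ by

$$\Psi(q,p,\tau,E)=\big(q+p',\ p',\ \tau-1+\tfrac12\sin q,\ E\big),\qquad p'=p+h(q)-Eg(q).$$

It preserves $\mathrm dq\wedge\mathrm dp+\mathrm d\tau\wedge\mathrm dE$, because the two extra terms $\mp g\,\mathrm dq\wedge\mathrm dE$ cancel. It lowers $\tau$ by an amount between $\frac12$ and $\frac32$. The quotient by $\Psi$ is thus an analytic symplectic manifold, on which we take $H=E$, so that $f=\partial_\tau$.

The surface $H=0$ is compact. Its flow is the suspension, with return time $1-\frac12\sin q$, of

$$F(q,p)=\big(q+p+h(q),\ p+h(q)\big),\qquad DF=\begin{pmatrix}1+h'&1\\h'&1\end{pmatrix}.$$

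**Chaos and ergodicity.** The matrix $DF$ preserves the sector $\delta q\,\delta p\ge0$. In this sector it multiplies $\delta q\,\delta p$ by at least $1+2h'$. At every point except the origin, $DF^2$ has strictly positive entries, so it maps the sector strictly inside itself.

We apply the smooth case of the Main Theorem of Liverani and Wojtkowski [17]. It concerns symplectic diffeomorphisms which preserve a continuous sector field, and do so strictly after some iterate at almost every point. It states that each point with this strictness property has a neighbourhood contained, up to a null set, in one ergodic component.

The punctured torus is connected, so $F$ is ergodic, and hence so is the flow. The top LE of $F$ is at least the mean of $\frac12\ln(1+2h')$, which is positive. Since $D\Psi$ is block triangular with diagonal blocks $1$, $DF$ and $1$, the flow has LEs $\lambda,0,0,-\lambda$ with $\lambda>0$.

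**The centre vector.** At a point of the section $\tau=E=0$, the centre vector with $\delta E=1$ is unique up to multiples of $\partial_\tau$. Its component $\delta q$ defines a finite measurable function $u$ almost everywhere on $\mathbb T^2$. Write $\nabla u=u-u\circ F^{-1}$. Linearising $\Psi$ gives $\delta p=\nabla u$ and

$$g=h'u+\nabla u-(\nabla u)\circ F,\qquad\delta\tau'=\delta\tau+gu.\tag{A.2}$$

Multiplying the first equation by $u$, we get

$$gu=\mathcal E+\psi-\psi\circ F,\qquad\mathcal E=(\nabla u)^2+h'u^2\ge0,\qquad\psi=(u\circ F^{-1})\,\nabla u.$$

After $n$ returns, therefore,

$$\delta\tau_n-\delta\tau_0=\sum_{j=0}^{n-1}\mathcal E\circ F^j+\psi-\psi\circ F^n.$$

We show below that $\int\mathcal E=\infty$. Given this, the sum divided by $n$ tends to infinity almost everywhere, while $\psi\circ F^n$ is bounded along a subsequence by recurrence. The $n$-th return occurs by time $3n/2$. Hence $\limsup\|w(t)\|/t=\infty$, and the system has type III.

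**Divergence of the integral.** Suppose that $\int\mathcal E<\infty$. Multiply the first equation of (A.2) by a bounded measurable $\varphi$ and integrate. Invariance of area and the Cauchy–Schwarz inequality give

$$\Big(\int g\varphi\Big)^2=\Big(\int\big[\nabla u\,\nabla\varphi+h'u\varphi\big]\Big)^2\le\int\mathcal E\ \cdot\int\big[(\nabla\varphi)^2+h'\varphi^2\big].\tag{A.3}$$

For a large integer $n$, put $d=\frac13n^{-1/3}$ and define the boxes

$$\mathcal B=\{|q|\le d,\ |p|\le d/n\},\qquad\mathcal B'=\{|q|\le3d,\ |p|\le2d/n\}.$$

Since $0\le h'(q)\le q^6/20$, on $\mathcal B'$ we have $h'\le1/(20n^2)$, $|h|\le d/n^2$ and $g\ge\frac14$.

By induction, an orbit starting in $\mathcal B$ satisfies $|p_j|\le d/n+|j|d/n^2$ and $|q_j|\le d+2|j|d/n$ for $|j|\le n$. Thus $F^j\mathcal B\subset\mathcal B'$ for these $j$.

Let $\ell(z)=\inf\{|j|:F^jz\in\mathcal B\}$ and $\varphi=\max(0,1-\ell/n)$. Then $\varphi=1$ on $\mathcal B$ and $|\nabla\varphi|\le1/n$, and both $\varphi$ and $\nabla\varphi$ vanish outside $\mathcal B'$. As $|\mathcal B'|=6|\mathcal B|$,

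$$\int g\varphi\ge\frac{|\mathcal B|}4,\qquad\int\big[(\nabla\varphi)^2+h'\varphi^2\big]\le\frac{7|\mathcal B|}{n^2}.$$

Substituting into (A.3) and using $|\mathcal B|=\frac49n^{-5/3}$, we obtain

$$\int\mathcal E\ \ge\ \frac{n^2|\mathcal B|}{112}=\frac{n^{1/3}}{252}$$

for all large $n$. This is a contradiction, which completes the proof of Theorem 5. ∎
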